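\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\ind}[1]{[\,#1\,]}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Prioritising Exclusion Process]
{Exact Solution of the \\ Prioritising Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The prioritising exclusion process of de Gier and Finn is a queue in which high priority customers overtake low priority customers at a finite rate. When the queue is stable, only approximate solutions have been available. We determine its stationary distribution, allowing the two classes to have different service rates. It is an integral of domain wall weights against an explicit measure. We then find the waiting time distributions of both classes, and prove that the jam of high priority customers in a long queue undergoes a sharp transition.
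\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a single-server queue with two classes of customers. Customers of class $i$ join the back of the line at rate $\lambda_i$, and the customer at the front is served at rate $\mu$. A customer of class 1 who stands directly behind one of class 2 steps past that customer at rate $p$. This is the prioritising exclusion process (PEP). It is a totally asymmetric simple exclusion process (TASEP) on a segment which grows at one end and shrinks at the other. The case $p=0$ is first come, first served, and the limit $p\to\infty$ is preemptive priority.

De Gier and Finn \cite{dGF} introduced the PEP and set out to compute its density profile and its waiting times. In the unbounded phase $\lambda_1+\lambda_2>\mu$ they found exact local stationary solutions at the two ends of the infinitely long queue. They single out the bounded phase $\lambda_1+\lambda_2<\mu$ as the one of greatest interest for queueing. There the two ends interact, and they obtained two approximations, which they compared with simulations. To our knowledge, neither the stationary distribution nor the mean waiting time of either class has been known in this phase for any $0<p<\infty$.

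We solve the bounded phase exactly, for class-dependent service rates $\mu_1,\mu_2$. In Section~\ref{S:model} we give a one-parameter family of weights which satisfy the master equation at every state containing a class 2 customer. Cancelling the errors at the other states turns out to be a moment problem, and we solve it in Section~\ref{S:moment}. This gives the stationary distribution, Theorem~\ref{T:main}, in terms of complete elliptic integrals. In Section~\ref{S:wait} we obtain the Laplace transforms and the means of both waiting times. Finally, in Section~\ref{S:jam}, we consider the jam of class 1 customers at the front, for which a crossover was predicted in \cite{dGF}. In a queue of length $n$ the jam has order $1$, $\sqrt n$ or $n$, and Theorem~\ref{T:jam} gives the limit in each case. One ingredient, Theorem~\ref{T:overtake}, says that a class 2 customer is overtaken at the departure times of an $M/M/1$ queue.

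\subsection{Background on exclusion processes and priority queues}
The PEP was modelled on the accumulating priority queue of Kleinrock \cite{K}, where overtaking is determined by the arrival times. The waiting time distributions of that queue were found by Stanford, Taylor and Ziedins \cite{STZ}.

The TASEP on a segment of fixed length was solved in \cite{DEHP,SD}. Domain wall theory \cite{KSKS} explains its phase diagram by the motion of a shock between two product measures. For special rates, the stationary distribution of the partially asymmetric process is a finite combination of such shock measures \cite{KJS}. For general rates it is described by an Askey--Wilson integral \cite{USW}, in which atoms appear outside the maximal current phase. Our measure has a similar structure. Other exclusion processes of varying length are studied in \cite{A,SE}.

Two earlier ideas enter our proofs. The telescoping argument in Lemma~\ref{L:behind} and the form of the weights in Definition~\ref{D:weights} come from the treatment of the unbounded phase in \cite{dGF}. The contour integral in Section~\ref{S:moment} uses a conformal gluing function, a tool from the study of walks in the quarter plane \cite{FIM,R}. The relevant curve is that of two queues in tandem.

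\section{The Process and its Domain Wall Weights}\label{S:model}

We begin with two facts about Markov chains. The states of our chains are finite words. We write $Q(w,w')$ for the rate from $w$ to $w'$ and $q(w)=-Q(w,w)$ for the total rate of leaving $w$, including the rate of killing if there is any. In all cases $q(w)$ is bounded away from zero and is $O(1+|w|)$. Weights are real row vectors, so the {\bf master equation} reads $\phi Q=0$. We call $\phi$ {\bf rapidly decreasing} if $\sum_{|w|=n}|\phi(w)|$ tends to zero exponentially fast. The symbol $\ind{\cdot}$ denotes an indicator.

\begin{lemma}\label{L:unique}
Let $\phi\ne0$ be rapidly decreasing.
\begin{enumerate}
\item If the chain is irreducible, has no killing and $\phi Q=0$, then it is positive recurrent and its stationary distribution is proportional to $\phi$.
\item If $\omega>0$ and $\phi(\omega-Q)=\delta_w$, then $\phi=\delta_wR_\omega$, where $R_\omega$ is the resolvent, that is, the Laplace transform of the transition probabilities.
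\end{enumerate}
\end{lemma}

\begin{proof}
(1) The summable vector $m(w)=\phi(w)q(w)$ is invariant for the transition matrix $K$ of the jump chain. So $|m|\le|m|K$, and equality holds because the two sides have the same sum. The jump chain is therefore positive recurrent, and $|m|\pm m$ are multiples of its stationary distribution. Thus $\phi$ has constant sign and is a summable invariant measure of a recurrent chain.

(2) Multiply on the right by $R_\omega$ and use the backward equation $(\omega-Q)R_\omega=\mathrm{Id}$. The sums converge absolutely, since $R_\omega$ has bounded entries.
\end{proof}

\subsection{The prioritising exclusion process}
Fix positive rates $\lambda_1,\lambda_2,\mu_1,\mu_2,p$ and put
\[
\lambda=\lambda_1+\lambda_2,\qquad \rho=\frac{\lambda_1}{\mu_1}+\frac{\lambda_2}{\mu_2}.
\]
A state is a word in the letters 1 and 2, listing the classes of the customers from the front of the queue to the back. The number of letters $i$ in $w$ is $|w|_i$.

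\begin{definition}
The {\bf prioritising exclusion process} is the Markov chain with the transitions
\[
w\to wi \text{ at rate }\lambda_i,\qquad
iw\to w \text{ at rate }\mu_i,\qquad
u21v\to u12v \text{ at rate }p,
\]
for all words $u,v,w$ and $i\in\{1,2\}$. From now on $Q$ is its rate matrix.
\end{definition}

The model of \cite{dGF} is the case $\mu_1=\mu_2$. As there, the customer in service can be overtaken. Every word has a unique {\bf standard form} $1^kv$, in which $v$ is empty or begins with 2. The block $1^k$ is the {\bf jam}.

\subsection{The queue behind a class 2 customer}\label{S:behind}
Tag a customer of class 2. While this customer is present, the word $u$ behind it is a Markov chain in its own right. It starts at the empty word $\emptyset$. It changes by arrivals, by exchanges inside $u$, and by the {\bf overtakings} $1u'\to u'$, which have rate $p$. Write its rate matrix as $Q_0+X$, where $X(1u',u')=p$ and all other entries of $X$ vanish. Then $Q_0$ describes the chain killed at the first overtaking.

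For a parameter $y>p$, set
\[
r_1=\frac{\lambda_1}{y},\qquad r_2=\frac{\lambda_2}{y-p},\qquad r=r_1+r_2,
\qquad f_y(u)=r_1^{|u|_1}r_2^{|u|_2},
\]
and
\begin{equation}\label{gamma}
\gamma(y)=(y-p)(1-r)=y+\frac{p\lambda_1}{y}-\lambda-p.
\end{equation}

\begin{lemma}\label{L:behind}
We have $f_yX=pr_1f_y$ and $f_yQ_0=(y-p-\lambda)f_y-(y-p)\delta_\emptyset$.
\end{lemma}

\begin{proof}
The first identity is immediate, as is the second at $\emptyset$. Let $u\neq\emptyset$, and divide all flows by $f_y(u)$. The flow out of $u$ is $\lambda$ plus $p$ times the number of factors $21$ in the word $2u$. The flow into $u$ by exchanges is $p$ times the number of factors $12$ in $2u$. The first number exceeds the second by one if $u$ ends in 1, and they are equal if $u$ ends in 2. The flow into $u$ by an arrival is $\lambda_1/r_1=y$ in the first case and $\lambda_2/r_2=y-p$ in the second. In both cases the net inflow is $y-p-\lambda$.
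\end{proof}

\subsection{Domain wall weights}
Put $\sigma=\lambda+\mu_1+p$ and $\tau=p\lambda_1\mu_1$. For real $y\neq0$, let $x=x(y)$ and $z=z(y)$ be the two complex numbers such that
\begin{equation}\label{curve}
x+y+z=\sigma,\qquad xyz=\tau.
\end{equation}
Let $a>b$ be the roots of the quadratic polynomial
\begin{equation}\label{ab}
(c-\lambda_1)(c-\mu_1+\mu_2)-\lambda_2c
\end{equation}
in $c$. It is negative at $c=\lambda_1$ and equals $\mu_1\mu_2(1-\rho)$ at $c=\mu_1$. Hence the roots are real, and
\begin{equation}\label{order}
b<\lambda_1<a<\mu_1\qquad\text{if }\rho<1.
\end{equation}
We will use three polynomials in a variable $\xi$:
\begin{align*}
M(\xi)&=\mu_1(1-\xi)+\mu_2\xi,\\
A(\xi)&=\mu_1(1-a\xi/\mu_1)(1-b\xi/\mu_1)=M(\xi)(1-\lambda_1\xi/\mu_1)-\lambda_2\xi,\\
B(\xi)&=\mu_1(1-x\xi/\mu_1)(1-z\xi/\mu_1)=\mu_1-(\sigma-y)\xi+pr_1\xi^2.
\end{align*}
Only $B$ depends on $y$.

\begin{definition}\label{D:weights}
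For $y>p$, the {\bf domain wall weight} of a word in standard form is
$\Phi_y(1^kv)=P_k(y)f_y(v)$, where
\begin{equation}\label{P}
P(\xi)=\sum_{k\ge0}P_k(y)\xi^k=\frac1{B(\xi)}\left(M(\xi)-\frac{\mu_2r_2\xi}{1-r_1\xi}\right).
\end{equation}
\end{definition}

Equivalently, $P_{-1}=0$, $P_0=1$ and, for $k\ge0$,
\begin{equation}\label{rec}
\mu_1P_{k+1}-(\sigma-y)P_k+pr_1P_{k-1}+\mu_2r_2r_1^k+(\mu_1-\mu_2)\ind{k=0}=0.
\end{equation}
There is another useful form of \eqref{P}. Expanding both sides shows that
\[
\xi(y-p)(1-r_1\xi)=B(\xi)-(1-\xi)(\mu_1-\lambda_1\xi)+\lambda_2\xi .
\]
Multiply this by $M(\xi)$ and subtract $\mu_2\lambda_2\xi^2$. The right side becomes $MB-\mu_1(1-\xi)A$, and so
\begin{equation}\label{P2}
\xi(y-p)(1-r_1\xi)P(\xi)=M(\xi)-\mu_1(1-\xi)\frac{A(\xi)}{B(\xi)}.
\end{equation}

\begin{proposition}\label{P:error}
Let $y>p$. Then $(\Phi_yQ)(w)=0$ for every word $w$ containing a 2, and
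\begin{equation}\label{error}
\sum_{k\ge0}(\Phi_yQ)(1^k)\,\xi^{k+1}=\mu_1(1-\xi)\left(\frac{A(\xi)}{B(\xi)}-1\right).
\end{equation}
\end{proposition}

\begin{proof}
Let $w=1^k2u$. Arrivals and exchanges give the net inflow
\[
P_kr_2\,(f_yQ_0)(u)+P_{k-1}r_2\,(f_yX)(u)+\lambda_2P_k\ind{u=\emptyset},
\]
where the last term is the arrival $1^k\to1^k2$. By Lemma~\ref{L:behind} and $r_2(y-p)=\lambda_2$, this equals
\begin{equation}\label{flow}
f_y(2u)\bigl((y-p-\lambda)P_k+pr_1P_{k-1}\bigr).
\end{equation}
Services lead into $w$ from $1w$ and from $2w$. They lead out of $w$ at rate $\mu_1$ if $k\geq1$ and at rate $\mu_2$ if $k=0$. Their net inflow is thus
\[
f_y(2u)\bigl(\mu_1P_{k+1}+\mu_2r_2r_1^k-\mu_1P_k+(\mu_1-\mu_2)\ind{k=0}\bigr).
\]
The two contributions add up to zero by \eqref{rec}.

No exchange leads into or out of $1^k$, so
\[
(\Phi_yQ)(1^k)=\lambda_1P_{k-1}+\mu_1P_{k+1}+\mu_2r_2r_1^k-(\lambda+\mu_1)P_k+\mu_1\ind{k=0}.
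\]
Subtract \eqref{rec} and use $\lambda_1-pr_1=(y-p)r_1$. This leaves
\[
(\Phi_yQ)(1^k)=\mu_2\ind{k=0}-(y-p)(P_k-r_1P_{k-1}),
\]
and \eqref{error} follows from \eqref{P2}.
\end{proof}

A superposition $\int\Phi_y\,\nu(dy)$ of total mass one therefore solves the master equation precisely when $\int B(\xi)^{-1}\nu(dy)=A(\xi)^{-1}$ as power series. With $h_n$ the complete homogeneous symmetric polynomial, the condition is
\begin{equation}\label{moments}
\int h_n(x,z)\,\nu(dy)=h_n(a,b)\qquad\text{for all }n\ge0.
\end{equation}

\section{A moment problem on a cubic curve}\label{S:moment}

For the waiting times we will need to shift $\sigma$. In this section we therefore take
\[
\sigma=\lambda+\mu_1+p+\omega
\]
in \eqref{curve}, with an arbitrary $\omega\ge0$. The quantities $\tau,a,b,r_1,r_2,\gamma$ do not change.

Since $\sigma>\lambda_1+\mu_1+p$, we have $\sigma^3>27\tau$. Hence the equation $y(\sigma-y)^2=4\tau$ has one root $y_1$ in $(\sigma/3,\sigma)$ and one root $y_2$ in $(\sigma,\infty)$. On the interval $I=[y_1,y_2]$ we have $x=\bar z$, and we choose
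\[
z=\frac12\left(\sigma-y+i\sqrt{4\tau/y-(\sigma-y)^2}\right).
\]
This is real only at the endpoints. Put $c_+=z(y_1)$ and $c_-=z(y_2)$, so that $c_-<0<c_+<\sigma/3$. Since $|z|^2=\tau/y$, we have $|z|\le c_+$ on $I$.

The gluing function is $F(t)=t(\sigma-t)+\tau/t$. By \eqref{curve},
\begin{equation}\label{cubic}
(t-x)(t-y)(t-z)=t\,\bigl(F(y)-F(t)\bigr)
\end{equation}
for all real $y\ne0$. In particular $F(x)=F(y)=F(z)$.

\begin{lemma}\label{L:triple}
If $0<t_1<t_2\le t_3$ have sum $\sigma$ and product $\tau$, then $t_1<c_+<t_2\le t_3<y_1$.
\end{lemma}

\begin{proof}
The polynomial $g(t)=\prod_i(t-t_i)$ equals $(t-y_1)(t-c_+)^2+\varepsilon t$ for some real $\varepsilon$. From $g(t_1)=0$ and $t_1<\sigma/3<y_1$ we get $\varepsilon\ge0$, and $\varepsilon=0$ would force $t_1=t_2$. So $g$ is positive on $[y_1,\infty)$ and at $c_+$. The first fact gives $t_3<y_1$. The second gives $t_1<c_+<t_2$, because $c_+<\sigma/3<t_3$.
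\end{proof}

\begin{proposition}\label{P:moment}
Let $c<y_1$.
\begin{enumerate}
\item If $c\notin[c_-,c_+]$, then $x(c)$ and $z(c)$ are real. The smaller one, $\hat c$, lies in $(c_-,c_+)$ and has the sign of $c$. The larger one, $y_c$, exceeds $c_+$.
\item Define
\begin{equation}\label{nu}
\nu_c(dy)=\frac{\im z\;|y-z|^2}{\pi y\,(y-c)\,|c-z|^2}\,\ind{y\in I}\,dy
+\Bigl(1-\frac{\hat c}{c}\Bigr)\delta_{y_c}(dy),
\end{equation}
where the atom is omitted if $c\in[c_-,c_+]$. Then $\nu_c$ is a probability measure, and
\begin{equation}\label{cmoments}
\int h_n(x,z)\,\nu_c(dy)=c^n\qquad\text{for all }n\ge0.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
As $y$ runs through $I$, the point $z$ moves from $c_+$ to $c_-$ in the upper half-plane with strictly decreasing modulus. This arc and its mirror image form a rectifiable Jordan curve $\Gamma$, whose interior meets the real axis in $(c_-,c_+)$. The function $F$ is real on $\Gamma$, since $F(z)=F(y)$.

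Assume first that $c\notin\{0,c_-,c_+\}$. By \eqref{cubic},
\begin{equation}\label{sign}
c\,\bigl(F(c)-F(y)\bigr)=(y-c)|c-z|^2>0\qquad\text{for }y\in I.
\end{equation}
So $F-F(c)$ is real and nonzero on $\Gamma$, and has winding number zero. It has a simple pole at $0$. Hence exactly one of its zeros $c,x(c),z(c)$, counted with multiplicity, lies inside $\Gamma$. Call it $c'$. By symmetry it is real.

If $c\in(c_-,c_+)$, then $c'=c$. Otherwise $c'$ is one of $x(c),z(c)$. Applying \eqref{sign} to $c'$ shows that $c$ and $c'$ have the same sign. The third zero $\tau/(cc')$ is then positive and lies outside $\Gamma$, so it exceeds $c_+$. This proves (1), with $\hat c=c'$. It also shows that the atom in \eqref{nu} has positive mass.

Let $D_c(y)$ be the density in \eqref{nu}. Differentiating \eqref{cubic} at $t=y$ gives $yF'(y)=-|y-z|^2$ on $I$. Together with \eqref{sign}, this yields
\begin{equation}\label{density}
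c\,D_c(y)=\frac{\im z}{\pi}\,\frac{F'(y)}{F(y)-F(c)}.
\end{equation}
We now apply the residue theorem and parametrise both halves of $\Gamma$ by $y$:
\begin{align*}
(c')^{n+1}&=\frac1{2\pi i}\oint_\Gamma\frac{t^{n+1}F'(t)\,dt}{F(t)-F(c)}
=\frac1{2\pi i}\int_I\frac{(z^{n+1}-x^{n+1})F'(y)\,dy}{F(y)-F(c)}\\
&=c\int_Ih_n(x,z)D_c(y)\,dy.
\end{align*}
If $c'=c$, this is \eqref{cmoments}. Otherwise $\{x,z\}=\{c,\hat c\}$ at $y=y_c$, so the atom contributes $(c^{n+1}-\hat c^{\,n+1})/c$, and \eqref{cmoments} follows again.

The cases $c\in\{0,c_-,c_+\}$ follow by taking limits from within $(c_-,c_+)$. Dominated convergence applies, because there $D_c(y)$ is at most a constant times the integrable function $1/\im z$. Finally, $n=0$ shows that $\nu_c$ has mass one.
\end{proof}

\begin{lemma}\label{L:support}
Suppose that $\lambda_1<\mu_1$. Then $c_+<\mu_1<y_1$. If $c<\mu_1$, every $y$ in the support of $\nu_c$ satisfies $y>p$ and $\gamma(y)>0$, and hence $0<r<1$.
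\end{lemma}

\begin{proof}
The polynomial $t^2-(\lambda+p+\omega)t+p\lambda_1$ is negative at $p$ and at $\lambda_1$. Its roots therefore satisfy $0<s_1<\lambda_1$ and $s_2>\max(p,\lambda_1)$. Lemma~\ref{L:triple}, applied to $s_1,s_2,\mu_1$, shows that $s_1<c_+$ and that $s_2$ and $\mu_1$ lie in $(c_+,y_1)$. For all $y\neq0$,
\begin{equation}\label{gamma2}
\gamma(y)-\omega=\frac{(y-s_1)(y-s_2)}{y}=\frac{(\mu_1-x)(\mu_1-z)}{\mu_1}.
\end{equation}
It thus suffices to show that $y>s_2$ on the support. On $I$ this is clear. At an atom, the right side of \eqref{gamma2} is positive because $c$ and $\hat c$ are less than $\mu_1$. As $y_c>c_+>s_1$, we conclude that $y_c>s_2$.
\end{proof}

\section{The stationary distribution}\label{S:stat}

From here on we assume $\rho<1$, unless stated otherwise. By \eqref{order} and Lemma~\ref{L:support}, we may define the signed measure
\begin{equation}\label{nuab}
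\nu=\frac{a\,\nu_a-b\,\nu_b}{a-b}.
\end{equation}
We reserve the notation $\nu,\nu_c$ for $\omega=0$ and write $\nu^\omega,\nu_c^\omega$ in general.

\begin{theorem}\label{T:main}
If $\rho<1$, the PEP is positive recurrent. The stationary probability of a word with standard form $1^kv$ is
\[
\mathbb P(1^kv)=(1-\rho)\int P_k(y)
\Bigl(\frac{\lambda_1}{y}\Bigr)^{|v|_1}\Bigl(\frac{\lambda_2}{y-p}\Bigr)^{|v|_2}\nu(dy),
\]
where $P_k$ is given by \eqref{P}, and $\nu$ by \eqref{nu} and \eqref{nuab}.
\end{theorem}

\begin{proof}
Put $\phi=\int\Phi_y\,\nu(dy)$. By \eqref{cmoments}, $\nu$ satisfies \eqref{moments}. Hence $\phi(\emptyset)=1$, and $\phi Q=0$ by Proposition~\ref{P:error}.

We check that $\phi$ is rapidly decreasing. On the compact support of $\nu_a+\nu_b$, the function $r$ is bounded away from 1 by Lemma~\ref{L:support}. So it is enough that $P_k(y)$ decays exponentially in $k$, uniformly in $y$. On $I$ this follows from \eqref{P}, since $|x|=|z|\le c_+<\mu_1$ and $r_1<r$. At an atom $y_c$ with $c\in\{a,b\}$, the factor $1-c\xi/\mu_1$ cancels from $A/B$ in \eqref{P2}. The only possible poles of $P$ are then $1/r_1$ and $\mu_1/\hat c$, and both lie outside the closed unit disc.

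By Lemma~\ref{L:unique}(1), the stationary distribution is $\mathbb P(\emptyset)\phi$. In stationarity each class departs at the rate at which it arrives, so the first letter is $i$ with probability $\lambda_i/\mu_i$. Therefore $\mathbb P(\emptyset)=1-\rho$.
\end{proof}

In particular, given the length of the jam and the number of customers of each class, all arrangements behind the first class 2 customer are equally likely. The density in \eqref{nu} is a rational function times the square root of the quartic $4\tau y-y^2(\sigma-y)^2$. So each probability is a complete elliptic integral, plus algebraic terms from the atoms.

\medskip
\noindent{\bf Example 1.}
Let $p=\mu_1-\mu_2$. Then $b<a<\mu_1$ are positive with sum $\sigma$ and product $\tau$. Thus $\nu_b$ has no atom, $\hat a=b$ and $y_a=\mu_1$. Since $F(a)=F(b)$, the densities cancel in \eqref{nuab} by \eqref{density}, and $\nu=\delta_{\mu_1}$. At this point $A=B$, and \eqref{P2} gives $P_k=r_1^k$. We obtain the product form
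\[
\mathbb P(w)=(1-\rho)(\lambda_1/\mu_1)^{|w|_1}(\lambda_2/\mu_2)^{|w|_2}.
\]

\medskip
\noindent{\bf Example 2.}
Let $\mu_1=\mu_2=\mu$, as in \cite{dGF}. Then $a=\lambda$ and $b=0$, so $\nu=\nu_\lambda$ is a probability measure, and
\begin{equation}\label{Peq}
P(\xi)=\frac{1-r\xi}{(1-r_1\xi)(1-x\xi/\mu)(1-z\xi/\mu)}.
\end{equation}
The numbers $x(\lambda),z(\lambda)$ are the roots of $t^2-(p+\mu)t+p\mu\lambda_1/\lambda$, which takes the value $-p\mu\lambda_2/\lambda$ at $t=p$. We write them as $p\alpha$ and $y_*=\mu+p(1-\alpha)>p$, where $\alpha\in(0,1)$. Explicitly, we set
\begin{equation}\label{alpha}
\alpha=\frac{p+\mu-\sqrt{(p+\mu)^2-4p\mu\lambda_1/\lambda}}{2p},
\qquad \beta=\frac{p\alpha}{\lambda}.
\end{equation}
Evaluating the quadratic at $0$ and at $p$ gives
\begin{equation}\label{star}
r_1(y_*)=\rho\alpha,\qquad r_2(y_*)=\rho(1-\alpha),\qquad r(y_*)=\rho.
\end{equation}
The numbers $p\alpha,\lambda,y_*$ have sum $\sigma$ and product $\tau$, and $y_*$ is the largest. If $\beta<1$, Lemma~\ref{L:triple} gives $c_+<\lambda$ and $y_*<y_1$, and $\nu$ has an atom of mass $1-\beta$ at $y_*$. If $\beta>1$, it gives $\lambda<c_+$. If $\beta=1$, then $y_*=y_1$ and $\lambda=c_+$. In the last two cases there is no atom.

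\section{Waiting times}\label{S:wait}

Let $W_i$ be the waiting time of a class $i$ customer in the stationary queue. Following \cite{dGF}, this is the whole time from arrival to departure. We will use Little's law, the Pollaczek--Khinchine formula and the fact that Poisson arrivals see time averages; see \cite{Asm}.

We also need the distributional form of Little's law \cite{KS}. Suppose that the customers of some class arrive as a Poisson process of rate $\ell$, leave in order of arrival, and have waiting times independent of the later arrivals of that class. Then their stationary number $N$ and waiting time $W$ satisfy $\E\,\xi^N=\E\,e^{-\ell(1-\xi)W}$.

\begin{theorem}\label{T:wait}
Let $\rho<1$, and let $\gamma$ be as in \eqref{gamma}.
\begin{enumerate}
\item For $0\le\xi\le1$,
\[
\E\,e^{-\lambda_1(1-\xi)W_1}=(1-\rho)\int\frac{(1-r_1\xi)P(\xi)}{1-r_1\xi-r_2}\,\nu(dy).
\]
\item For $\omega>0$,
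\[
\E\,e^{-\omega W_2}=(1-\rho)\mu_2\int\frac{\nu^\omega(dy)}{\gamma(y)}.
\]
\item The means are given by
\[
\E W_2=(1-\rho)\mu_2\int\frac{\nu(dy)}{\gamma(y)^2},\qquad
\sum_{i=1}^2\frac{\lambda_i}{\mu_i}\,\E W_i=\frac1{1-\rho}\sum_{i=1}^2\frac{\lambda_i}{\mu_i^2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N_i$ be the number of class $i$ customers. Summing Theorem~\ref{T:main} over all words gives
\[
\E\,\xi^{N_1}\zeta^{N_2}=(1-\rho)\int\frac{(1-r_1\xi)P(\xi)}{1-r_1\xi-r_2\zeta}\,\nu(dy).
\]
A class 1 customer is never passed, and its progress does not depend on anyone who arrives later. So (1) follows from the distributional law.

By \eqref{P2}, $(y-p)(1-r_1)P(1)=\mu_2$. Differentiating in $\zeta$ at $\xi=\zeta=1$, we find $\E N_2=(1-\rho)\mu_2\lambda_2\int\gamma^{-2}d\nu$, and Little's law gives $\E W_2$. Next, give each class $i$ customer an exponential amount of work with mean $1/\mu_i$, and let the server work on the customer at the front. The total remaining work $V$ is that of an $M/G/1$ queue, so
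\begin{equation}\label{PK}
\E\,e^{-\theta V}=(1-\rho)\Bigl(1-\frac{\lambda_1}{\mu_1+\theta}-\frac{\lambda_2}{\mu_2+\theta}\Bigr)^{-1}.
\end{equation}
By lack of memory $\E V=\sum_i\E N_i/\mu_i$, which is the second formula in (3).

It remains to prove (2). Tag an arriving class 2 customer, and let $V'$ be the work it finds plus its own. The customer leaves as soon as the server has completed $V'$ and the work of all those who have overtaken it so far. The overtakings are generated by the chain of Section~\ref{S:behind}, and they and the work they bring are independent of $V'$. Let $\psi(s)$ be the expectation of $e^{-\omega W_2}$ when $V'=s$. By \eqref{PK} and \eqref{ab},
\[
\E\,e^{-\theta V'}=\frac{(1-\rho)\mu_2(\mu_1+\theta)}{(\mu_1+\theta-a)(\mu_1+\theta-b)},
\]
so $V'$ has density $(1-\rho)\mu_2\bigl(ae^{-(\mu_1-a)s}-be^{-(\mu_1-b)s}\bigr)/(a-b)$. In view of \eqref{nuab}, it suffices to show that
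\begin{equation}\label{claim}
\int_0^\infty e^{-(\mu_1-c)s}\psi(s)\,ds=\int\frac{\nu^\omega_c(dy)}{\gamma(y)}\qquad\text{for }c<\mu_1.
\end{equation}

Consider a tagged customer who finds the queue empty and whose own work is exponential with rate $\mu_1-c$. Until it leaves, the queue is a Markov chain on the words $1^k2u$, started at the word $2$. The chain moves as the PEP does, except that the service at $k=0$ is replaced by killing at rate $\mu_1-c$. Let $Q_c$ be its rate matrix and $G$ the row of its resolvent $R_\omega$ indexed by the word $2$. The Laplace transform of the killing time is $(\mu_1-c)\sum_uG(2u)$. So the left side of \eqref{claim} is $\sum_uG(2u)$.

Take $B$ with the shifted value of $\sigma$, define $S_k(y)$ by $\sum_kS_k\xi^k=(\mu_1-c\xi)/B(\xi)$, and put $\Psi_y(1^k2u)=S_k(y)f_y(u)/(y-p)$. The recurrence for $S_k$ is
\[
\mu_1S_{k+1}+\bigl(y-p-\lambda-\mu_1-\omega+c\ind{k=0}\bigr)S_k+pr_1S_{k-1}=0.
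\]
Now repeat the computation that led to \eqref{flow}. This time there is no arrival $1^k\to1^k2$ to cancel the term $\delta_\emptyset$ in Lemma~\ref{L:behind}, and we get
\[
\bigl(\Psi_y(\omega-Q_c)\bigr)(1^k2u)=S_k(y)\ind{u=\emptyset}.
\]
By \eqref{cmoments}, $\int S_k\,d\nu_c^\omega=\ind{k=0}$. The vector $\int\Psi_y\,d\nu^\omega_c$ is rapidly decreasing for the same reasons as in the proof of Theorem~\ref{T:main}; at the atom, the factor $\mu_1-c\xi$ cancels. By Lemma~\ref{L:unique}(2), this vector is $G$. Since $\sum_u\Psi_y(2u)=1/\gamma(y)$, we obtain \eqref{claim}.
\end{proof}

For the model of de Gier and Finn, Example 2 and \eqref{gamma2} turn part (3) into
\begin{multline}\label{mean}
\E W_2=\frac{\mu^2\max(1-\beta,0)}{(\mu-\lambda)(\mu-p\alpha)^2}\\
+\frac{\mu^2(\mu-\lambda)}{\pi}\int_{y_1}^{y_2}
\frac{\im z\;|y-z|^2\,dy}{y\,(y-\lambda)\,|\lambda-z|^2\,|\mu-z|^4}.
\end{multline}

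\begin{remark}
Formula \eqref{mean} also gives the mean waiting times for any number of classes. Suppose that all classes have service rate $\mu$, and that each customer passes a customer of any larger class directly ahead at rate $p$. Merging the classes up to $j$, and those above $j$, lumps this chain to a PEP. So \eqref{mean} gives the mean number of customers of class above $j$, for each $j$. Differences and Little's law do the rest. We do not determine the full stationary distribution for three or more classes.
\end{remark}

\section{The jam in a long queue}\label{S:jam}

We first describe how a class 2 customer is overtaken. Let $\Pi(t)$ be the number of overtakings up to time $t$ in the chain of Section~\ref{S:behind}, which we run forever. This chain does not involve the server, so no assumption on $\rho$ is needed. Let $s_1<s_2$ be the roots of $t^2-(\lambda+p)t+p\lambda_1$.

\begin{theorem}\label{T:overtake}
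The process $\Pi$ has the law of the departure process of an initially empty $M/M/1$ queue with arrival rate $s_1$ and service rate $s_2$. In particular, $\Pi(t)/t\to s_1$ almost surely.
\end{theorem}

\begin{proof}
Let $R_\omega$ be the resolvent of $Q_0$. For $\omega>0$, put $y=\lambda+p+\omega$ and $g_\omega=f_y/(y-p)$. Then $\gamma(y)>0$, so $g_\omega$ is rapidly decreasing. Lemmas~\ref{L:behind} and~\ref{L:unique}(2) give $g_\omega=\delta_\emptyset R_\omega$. Using the resolvent identity, and writing $\mathbf 1$ for the column of ones, we have
\[
g_\omega R_{\omega'}=\frac{g_\omega-g_{\omega'}}{\omega'-\omega},\qquad
g_\omega X=\frac{p\lambda_1}{y}\,g_\omega,\qquad
g_\omega\mathbf 1=\Bigl(\omega+\frac{p\lambda_1}{y}\Bigr)^{-1}.
\]
The joint Laplace transform of the first $m$ holding times of $\Pi$ is
\[
\delta_\emptyset R_{\omega_1}XR_{\omega_2}X\cdots R_{\omega_m}X\mathbf 1 .
\]
For distinct $\omega_j$, the three rules evaluate this product. They involve the rates only through $\lambda+p$ and $p\lambda_1$, so these two numbers determine the law of $\Pi$. The argument remains valid for $\lambda_2=0$, when only the words $1^k$ occur. We may therefore replace $(\lambda_1,\lambda_2,p)$ by $(s_1,0,s_2)$, and the chain becomes the stated $M/M/1$ queue.
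\end{proof}

Let $J$ be the length of the jam and $N$ the length of the queue. The next lemma confirms the growth rate predicted in \cite{dGF} for the unbounded phase.

\begin{lemma}\label{L:growth}
Suppose that $\mu_1=\mu_2=\mu<s_1$, and start with at most one customer. Then $J_t/t\to s_1-\mu$ almost surely.
\end{lemma}

\begin{proof}
Since $\lambda>s_1>\mu$, we have $N_t\to\infty$. Generate the services by a Poisson process $S$ of rate $\mu$. Consider a class 2 customer who finds $n$ customers, and count time, overtakings and services from its arrival. It is never served if $n+\Pi(t)-S(t)\ge0$ for all $t$. By Theorem~\ref{T:overtake}, $\inf_t(\Pi(t)-S(t))$ is almost surely finite, so the probability of this event tends to 1 as $n\to\infty$. Hence, almost surely, some class 2 customer is never served. The earliest such customer is eventually the first 2 in the word. From then on, $J_t$ changes only through the overtakings of this customer and through services. The limit in Theorem~\ref{T:overtake} holds simultaneously for the countably many class 2 customers, and the claim follows.
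\end{proof}

We return to the stationary queue. Recall $\alpha$ and $\beta$ from \eqref{alpha}. Evaluating the quadratic of Example 2 at $\lambda$ shows that $\beta-1$ has the sign of
\[
p(\mu\lambda_1-\lambda^2)-\lambda^2(\mu-\lambda).
\]

\begin{theorem}\label{T:jam}
Let $\mu_1=\mu_2=\mu>\lambda$. Condition the stationary queue on $N=n$, and let $n\to\infty$.
\begin{enumerate}
\item If $\beta<1$, the probability of the word with standard form $1^kv$ is
\[
(1-\beta)\,h_k(\alpha,\beta)\,\alpha^{|v|_1}(1-\alpha)^{|v|_2},
\]
up to errors whose absolute values have an exponentially small sum. In particular, $\mathbb P(J=k\mid N=n)\to(1-\alpha)(1-\beta)h_k(\alpha,\beta)$.
\item If $\beta=1$, then $J/\sqrt n$ converges in law to $|Z|$, where $Z$ is normal with mean zero and variance $2\lambda/(\mu-\lambda)$.
\item If $\beta>1$, then $J/n$ converges in probability to $(p\alpha-\lambda)/(\mu-\lambda)$.
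\end{enumerate}
\end{theorem}

\begin{proof}
The length is an $M/M/1$ queue, so $\mathbb P(N=n)=(1-\rho)\rho^n$. The conditional probability of a word $w$ is thus $\rho^{-n}\int\Phi_y(w)\,\nu(dy)$. By \eqref{Peq}, $P_k=U_k-rU_{k-1}$, where $U_k=h_k(r_1,x/\mu,z/\mu)$ and $U_{-1}=0$.

(1) At the atom $y_*$ we have $\{x,z\}=\{\lambda,p\alpha\}$. So \eqref{Peq} and \eqref{star} give $P_k=\rho^kh_k(\alpha,\beta)$, and the atom contributes the stated expression. Since $r$ is decreasing in $y$, Example 2 shows that $\kappa=\max(c_+/\mu,r(y_1))$ is less than $\rho$. On $I$ we have $|U_k|\le\binom{k+2}2\kappa^k$, and therefore $\sum_{|w|=n}|\Phi_y(w)|=O(n^3\kappa^n)$ uniformly. This bounds the errors.

(2) For $j<n$, the words with $N=n$ and $J=j$ have total weight $P_jr_2r^{n-1-j}$. The sum over $j\le k$ telescopes, and for $k<n$ we get
\begin{equation}\label{cdf}
\mathbb P(J\le k\mid N=n)=\int\frac{r_2}{\rho}\,\frac{U_k}{\rho^k}\Bigl(\frac r\rho\Bigr)^{n-1-k}\nu(dy).
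\end{equation}
Here $y_1=y_*$, $c_+=\lambda$ and there is no atom. Parametrise $I$ by $\theta=\arg z\in[0,\pi]$, so that $\cos\theta=(\sigma-y)\sqrt{y/(4\tau)}$. The right side has negative derivative on $I$. Hence $y$ is a smooth function of $\cos\theta$, and
\[
y-y_*\sim\frac{\lambda y_*}{y_*-\lambda}\,\theta^2\qquad\text{as }\theta\to0.
\]
Since $F(\lambda)=F(y_*)$ and $F'(y_*)\neq0$, formula \eqref{density} shows that $\nu$ has a bounded density in $\theta$, which tends to $2/\pi$ at $0$. By \eqref{star} and $p\alpha=\lambda$,
\[
\frac{r'(y_*)}{\rho}=-\frac{\alpha}{y_*}-\frac{1-\alpha}{y_*-p}=-\frac{y_*-\lambda}{y_*(\mu-\lambda)}.
\]
So $\log(r/\rho)\sim-\lambda\theta^2/(\mu-\lambda)$. As $r$ is strictly decreasing, we also have $r/\rho\le e^{-\varepsilon\theta^2}$ on $[0,\pi]$ for some $\varepsilon>0$. Finally,
\[
\frac{U_k}{\rho^k}=\sum_{j=0}^k\Bigl(\frac{r_1}\rho\Bigr)^j\Bigl(\frac{|z|}\lambda\Bigr)^{k-j}\,
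\frac{\sin((k-j+1)\theta)}{\sin\theta},
\]
where $r_1/\rho\le\alpha$ and $|z|/\lambda\le1$, and both differ from these bounds by $O(\theta^2)$.

Fix $s>0$ and put $k=\lfloor s\sqrt n\rfloor$ and $\theta=t/\sqrt n$. Then $n^{-1/2}U_k/\rho^k$ is uniformly bounded and tends to $\sin(st)/((1-\alpha)t)$, while $r_2/\rho\to1-\alpha$. By dominated convergence, \eqref{cdf} tends to
\[
\frac2\pi\int_0^\infty\frac{\sin st}{t}\,e^{-\lambda t^2/(\mu-\lambda)}\,dt=\mathbb P(|Z|\le s).
\]

(3) We compare with the PEP which has arrival rates $\lambda_i/\rho$, service rate $\lambda$ and the same $p$. Write $\E'_i$ for its expectation when it starts from the word $i$. The two processes have the same total jump rate at every nonempty word. A trajectory from length 1 to length $n$ which avoids $\emptyset$ is therefore $\rho^{n-1}$ times as likely in the original process as in the new one.

Let $\mathcal A_n$ be a set of words of length $n$. Its stationary probability is $(1-\rho)\lambda$ times the expected time spent in it during a busy period. Consequently
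\[
\mathbb P(\mathcal A_n\mid N=n)\le\rho^{-1}\sum_{i=1}^2\lambda_i\,\E_i'\,T_n,
\]
where $T_n$ is the total time spent in $\mathcal A_n$. For the new process $s_1=p\alpha>\lambda$. Lemma~\ref{L:growth} gives $J_t/t\to p\alpha-\lambda$, while $N_t/t\to\mu-\lambda$.

Now fix $\varepsilon>0$, and let $\mathcal A_n$ consist of the words of length $n$ for which $J/n$ differs from $(p\alpha-\lambda)/(\mu-\lambda)$ by more than $\varepsilon$. Almost surely, $T_n=0$ for all large $n$. Moreover, $T_n$ is at most the total time spent at length $n$, which is exponential with mean $1/(\mu-\lambda)$. So the $T_n$ are uniformly integrable, and $\E'_iT_n\to0$.
\end{proof}

\end{document}
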